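# One finite difference suffices: a short proof of the kernel multiplication dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alman, Chu, Schild and Song proved a dichotomy for high-precision multiplication by the kernel matrix $f(\|x_i-x_j\|^2)$ in dimension $\Theta(\log n)$. It takes almost linear time if the analytic function $f$ is close to a low-degree polynomial, and almost quadratic time under SETH otherwise. Their lower bound, and its refinement by Alman and Guan, inverts a "counting matrix" of values of $f$, and most of the work goes into bounding the inverse. We replace the matrix by one explicit finite difference, which vanishes exactly at every unwanted distance. The reduction needs no determinants and uses a lower bound on only one derivative of $f$. It also improves the error in the general theorem from $\kappa^{O(d^4)}$ to $\kappa\,d^{-O(d)}$.

## 1. Background and results

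Logarithms are to base 2. Throughout, $f:[0,1]\to\mathbb R$ is analytic, that is, it extends holomorphically to a neighbourhood of $[0,1]$. We call $f$ *$\kappa$-close to degree $k$* if some polynomial of degree at most $k$ is within $\kappa$ of $f$ on $[0,1]$.

Let $x_1,\dots,x_n\in\mathbb R^d$ have pairwise squared distances at most 1, with repeats allowed. Put
$$A_{ij}=f(\|x_i-x_j\|^2)\ \ (i\ne j),\qquad A_{ii}=0,\qquad L=\operatorname{diag}(A\mathbf 1)-A .$$
The problem $\mathrm{Mult}(n,d,\varepsilon)$ is to compute $Ay$ to within $\varepsilon\|y\|_\infty$ in each coordinate, given the points and $y$.

All our lower bounds hold with $y\in\{0,1\}^n$, and also with $L$ in place of $A$. Multiplying the tolerance by the largest kernel value, as in [ACSS, Problem 5.1], changes the errors in them by only a constant factor.

### Previous results

The main theorem of Alman, Chu, Schild and Song [ACSS, Theorem 1.1] is the dichotomy stated in the abstract. Its algorithmic half is a short low-rank argument (their Corollary 5.13). Its hard half is their Theorem 5.14:

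> Let $\kappa$ be nonincreasing, and suppose that for infinitely many $k$, $f$ is not $\kappa(k)$-close to degree $k$. Under SETH, multiplication in dimension $d$ with error $\kappa(d+1)^{O(d^4)}$ on $n=1.01^d$ points requires time $n^{2-o(1)}$.

Their Theorem 5.15 draws the same conclusion from $\max|f^{(k+1)}|>\kappa(k)$.

The proof recovers the number of pairs at each Hamming distance by solving a linear system whose entries are values of $f$. To control this system, it:

- finds, by induction, an interval on which all derivatives of order at most $k+1$ are large;
- expands the determinant by an infinite Cauchy–Binet formula;
- shows that one term dominates the others;
- applies Cramer's rule.

Alman and Guan [AG] keep the counting matrix and analyse it with Schur polynomials and special determinants. They obtain sharper bounds for particular kernels. For example, they reach error $n^{-O(1)}$ for the rational quadratic kernel, which our general bound does not match. The simpler reductions in [BIS, AA] need a rapidly decaying kernel. I know of no other proof of the general theorem.

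### What is new

We give a short unconditional reduction from the following problem.

**Distance counting** $(n,D,k,R)$. The input consists of:

- nonempty lists $U,V$ in $\mathbb R^D$, with $n$ points in total and all pairwise squared distances at most $R$;
- a set $J$ of $k$ integers in $[0,R]$, and an integer $t\in[0,R]\setminus J$, such that $\|u-v\|^2\in J\cup\{t\}$ for all $u\in U$ and $v\in V$.

The output is $N_u=\#\{v\in V:\|u-v\|^2=t\}$ for each $u\in U$.

For Boolean vectors and $k\ge D$, trying each $t$ solves bichromatic Hamming closest pair, the problem used in [ACSS].

**Theorem 1.** There is a constant $C=C(f)$ with the following property. Let $k\ge1$ and $0<\kappa\le1$, and suppose $\max_{[0,1]}|f^{(k)}|>\kappa$. Let $R\ge\max(2,k,\log(1/\kappa))$ be an integer. Then distance counting reduces deterministically to $R^C$ instances of
$$\mathrm{Mult}(n,\ D+1,\ \kappa R^{-Ck}),$$
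with additional time $n\cdot\operatorname{poly}(D,R,\log n)$.

By Taylor's theorem, the hypothesis holds whenever $f$ is not $\kappa$-close to degree $k-1$.

The lower bounds follow from the Orthogonal Vectors problem (OV). Given two lists of $N=2^\nu$ vectors in $\{0,1\}^D$, it asks whether a vector of the first is orthogonal to a vector of the second. The *OV hypothesis* (OVH) says that for every $\delta>0$ there is an integer $c$ such that OV with $D=c\nu$ has no randomized $O(N^{2-\delta})$-time algorithm.

SETH implies OVH [IPZ, W05], so the results below hold under SETH. Refutations of SETH were announced in October 2026, while OVH remains open; see [Chu, §1]. We make no use of those announcements.

**Theorem 2 (the lower bound).** Let $\kappa:\mathbb N\to(0,1)$ be nonincreasing, with $\log(1/\kappa(k))\le k^{O(1)}$. Call $k$ *good* if $\max|f^{(k+1)}|>\kappa(k)$. In particular, $k$ is good if $f$ is not $\kappa(k)$-close to degree $k$. Suppose infinitely many $k$ are good, and assume OVH.

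1. For every $\delta>0$ there is $\beta>1$ such that, for $n=\lceil\beta^d\rceil$, the problem $\mathrm{Mult}(n,d,\kappa(d+1)\,d^{-O(d)})$ has no $O(n^{2-\delta})$-time algorithm.
2. Suppose also that $\kappa$ is *regular*: for each integer $K\ge1$, we have $\kappa(Kk)\ge\kappa(k)^{k^3}$ for all large $k$. Then for every fixed $\beta>1$ and $n=\lceil\beta^d\rceil$, the problem $\mathrm{Mult}(n,d,\kappa(d+1)^{d^4})$ requires time $n^{2-o(1)}$.

The error in part 1 is at least $\kappa(d+1)^{O(d\log d)}$, so it is larger than the error in [ACSS].

**Theorem 3 (the dichotomy).** Let $\varepsilon=\varepsilon(n)$ be nonincreasing, with $2^{-\operatorname{polylog}n}\le\varepsilon\le1$. Let $q(n)$ be the least degree to which $f$ is $\varepsilon$-close.

1. If $q(n)=o(\log n)$ and $d=O(\log n)$, then $\mathrm{Mult}(n,d,n\varepsilon)$ can be solved in time $n^{1+o(1)}$, given the polynomial. For $L$ the error is $2n\varepsilon$.
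2. Otherwise, under OVH, for every $\delta>0$ there is $d=O(\log n)$ such that $\mathrm{Mult}(n,d,\varepsilon\,n^{-O(\log\log n)})$ has no $O(n^{2-\delta})$-time algorithm.

For $\varepsilon\le2^{-\log^2n}$, the errors in both parts are $\varepsilon^{1\pm o(1)}$. The informal Theorem 1.1 of [ACSS] writes $\varepsilon$ for both. Its formal versions lose a factor $n$ in the algorithm and an exponent $O(d^4)$ in the lower bound.

### Comparison with the printed statement

*The base 1.01.* The proof in [ACSS] reduces from Hamming closest pair in essentially the same dimension. For any fixed ratio $d/\log n$, that problem has a truly subquadratic algorithm [AW]. Their argument therefore needs the base to depend on $\delta$, as in Theorem 2(1). Theorem 2(2) recovers the printed base for regular $\kappa$, such as $2^{-k^b}$ for any $b>0$. I do not claim a fixed base for irregular $\kappa$, and their proof does not give one.

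*Infinitely many degrees.* A hypothesis on infinitely many degrees gives an OV algorithm for infinitely many $\nu$. In that case OVH and SETH must be read as excluding algorithms that succeed on infinitely many sizes. This is implicit in [ACSS] too. If the hypothesis on $f$ holds at all large sizes, the usual reading suffices.

*Precision.* The bound on $\log(1/\kappa)$ is the convention of [ACSS] that numbers have $\operatorname{polylog}n$ bits. The remark ending Section 2 removes it in the real-number model.

## 2. Proof of Theorem 1

The idea is that a mixed finite difference vanishes as soon as one of its steps is zero. We take one step $h(\ell-j)$ for each unwanted squared distance $j$. For example,
$$f(a+h(2\ell-3))-f(a+h(\ell-1))-f(a+h(\ell-2))+f(a)$$
is exactly zero at $\ell=1$ and $\ell=2$, whatever $f$ is. At $\ell=0$ it is about $2h^2f''(a)$.

### Step 1: the identity

Let $h>0$ and $a$ be such that $I_a=[a-hkR,\ a+hkR]\subseteq[0,1]$. For $\ell\in[0,R]$ define
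$$\Phi_a(\ell)=\sum_{S\subseteq J}(-1)^{k-|S|}\,f\Big(a+h\sum_{j\in S}(\ell-j)\Big).\tag{1}$$
Applying the fundamental theorem of calculus once for each $j\in J$ gives
$$\Phi_a(\ell)=h^k\prod_{j\in J}(\ell-j)\int_{[0,1]^J}f^{(k)}\Big(a+h\sum_{j\in J}\theta_j(\ell-j)\Big)\,d\theta .$$
The integral equals a value of $f^{(k)}$ on $I_a$, and each $t-j$ is a nonzero integer. Hence
$$\Phi_a(\ell)=0\ \text{ for }\ell\in J,\qquad|\Phi_a(t)|\ge h^k\min_{I_a}|f^{(k)}|.\tag{2}$$
In particular, for every $u\in U$,
$$\sum_{v\in V}\Phi_a(\|u-v\|^2)=N_u\,\Phi_a(t).\tag{3}$$

### Step 2: evaluating (3) with few multiplications

The sum (1) has $2^k$ terms, but the term for $S$ depends only on
$$r=|S|\le k\qquad\text{and}\qquad\sigma=\sum_{j\in S}j\le kR .$$
So
$$\Phi_a(\ell)=\sum_{r,\sigma}c_{r\sigma}\,f(a-h\sigma+hr\ell),\qquad\text{where}\quad\sum_{r,\sigma}c_{r\sigma}X^rY^\sigma=\prod_{j\in J}(XY^j-1).$$
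The integers $c_{r\sigma}$ can be computed in time $\operatorname{poly}(R)$, and $\sum|c_{r\sigma}|\le2^k$.

For each pair $(r,\sigma)$, scale and shift the points as in [ACSS]:
$$u\mapsto(\sqrt{hr}\,u,\ 0),\qquad v\mapsto(\sqrt{hr}\,v,\ \sqrt{a-h\sigma}).$$
Squared distances between the two lists now lie in $I_a$, and those within a list are at most $hkR$. So this is a legal instance. Let $y$ be the indicator vector of $V$. For $u\in U$,
$$(Ay)_u=-(Ly)_u=\sum_{v\in V}f\big(a-h\sigma+hr\|u-v\|^2\big).$$
Combine the answers with the coefficients $c_{r\sigma}$. By (3), at most $(k+1)(kR+1)$ multiplications with error $\varepsilon$ give numbers $Z_u$ such that
$$|Z_u-N_u\Phi_a(t)|\le2^k\varepsilon .\tag{4}$$

### Step 3: the derivative is large on an interval

By Cauchy's estimates, there is an integer $B\ge1$ with $|f^{(j)}|\le j!\,B^j$ on $[0,1]$ for all $j\ge1$. Put
$$m=2BR^2,\qquad\lambda=\frac1{16Bm^2}.$$
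We claim that $|f^{(k)}|\ge\kappa/4$ on some subinterval of $[0,1]$ of length $\lambda$.

Choose $x_0$ with $|f^{(k)}(x_0)|>\kappa$, and a closed interval $W\subseteq[0,1]$ of length $1/(4B)$ containing $x_0$. Let $P$ be the Taylor polynomial of $f^{(k)}$ at $x_0$ of degree $m-1$. On $W$,
$$|f^{(k)}-P|\le\frac{(k+m)!}{m!}B^{k+m}(4B)^{-m}\le k!\,(2B)^k2^{-m}\le2^{BR^2-m}\le2^{-R-2}\le\frac\kappa4 .$$

Let $M=\max_W|P|$, so $M>\kappa$. Markov's inequality [BE, §5.1] says that a polynomial of degree at most $m$, bounded in absolute value by $M$ on an interval of length $w$, has derivative bounded by $2m^2M/w$ there. Thus $|P'|\le M/(2\lambda)$ on $W$. So $|P|\ge M/2$ on a subinterval of $W$ of length $\lambda$, with one end at a point where $|P|=M$. This proves the claim.

### Step 4: rounding

Put
$$h=\frac{\lambda}{4kR},\qquad\Gamma=\frac{\kappa h^k}4,\qquad\varepsilon=\frac{\Gamma}{6\cdot2^k}\ge\kappa R^{-O(k)} .$$
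Let $a$ range over the $R^{O(1)}$ multiples of $\lambda/2$ in $(0,1)$. One of them lies in the middle half of the interval from Step 3. That interval then contains $I_a$, so (2) gives $|\Phi_a(t)|\ge\Gamma$.

To find a suitable $a$, run Step 2 for every candidate on a test instance. The test instance has one point $u$ and $n-1$ copies of a point $v$ at squared distance $t$ from $u$. Dividing the result by $n-1$ gives an estimate $\widetilde\Phi_a$ with
$$|\widetilde\Phi_a-\Phi_a(t)|\le\frac{\Gamma}{6(n-1)} .$$
Choose $a$ to maximize $|\widetilde\Phi_a|$. Then $|\widetilde\Phi_a|\ge5\Gamma/6$.

Now run Step 2 on the real input. By (4) and $N_u\le n-1$, we have $|Z_u-N_u\widetilde\Phi_a|\le\Gamma/3$. Hence $Z_u/\widetilde\Phi_a$ is within $2/5$ of $N_u$, and rounding recovers $N_u$. ∎

**Implementation.** The reduction needs no information about $f$ beyond the constant $B$. In our applications the input coordinates are integers or square roots of integers. All queried squared distances are at most $1-\lambda/4$, and $|f'|\le B$. So rounding the query coordinates to $O(\log(nD/\varepsilon))$ binary places keeps each query legal and changes each output by at most $\varepsilon/2$. It then suffices to request error $\varepsilon/2$. A randomized multiplication algorithm is amplified by taking coordinatewise medians.

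**Remark (a shorter version for the original error bound).** In [ACSS], the interval on which the derivatives are large is treated as given. On those terms, Markov's inequality and the search for $a$ can both be dropped. The mean value theorem already gives $|f^{(k)}|\ge\kappa/2$ on an interval of length
$$\lambda=\frac{\kappa}{2(k+1)!\,B^{k+1}} .$$
Take $a$ to be its midpoint, and define $h$, $\Gamma$ and $\varepsilon$ as in Step 4. For $R=O(k)$ and $\kappa$ bounded away from 1, this uses $O(k^3)$ multiplications with error $\kappa^{O(k^3)}$. With real arithmetic, it needs no bound on $\log(1/\kappa)$.

## 3. The theorem of Alman, Chu, Schild and Song

**Corollary 4.** Let $k,\kappa$ be as in Theorem 1, and let $\rho\ge\max(2,k,\log(1/\kappa))$ be an integer. Let $U,V$ be lists of integer vectors, at most $n$ in total, of dimension at most $d-3$ and squared norm at most $\rho$. Suppose $\langle u,v\rangle\in\{0,\dots,k\}$ for all $u\in U$ and $v\in V$. Then $\rho^{O(1)}$ calls to $\mathrm{Mult}(n,d,\kappa\rho^{-O(k)})$ decide whether some $\langle u,v\rangle$ is zero.

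*Proof.* Pad with zero coordinates and repeated vectors, and map
$$u\mapsto\big(u,\sqrt{\rho-\|u\|^2},0\big),\qquad v\mapsto\big(v,0,\sqrt{\rho-\|v\|^2}\big).$$
All images have squared norm $\rho$, and the squared distance between the images of $u$ and $v$ is $2\rho-2\langle u,v\rangle$. Apply Theorem 1 with $R=4\rho$, $t=2\rho$ and $J=\{2\rho-2,2\rho-4,\dots,2\rho-2k\}$. ∎

In each lower-bound proof below, we fix $0<\delta<1$, take $c$ from OVH for $\delta/2$, and consider OV with $N=2^\nu$ and $D=c\nu$. We show that an $O(n^{2-\delta})$-time multiplication algorithm would solve it in time $O(N^{2-\delta/2})$.

**Proof of Theorem 2(1).** Put $\beta=2^{1/c}$ and $d=c(\nu+3)+r$. Choose the constant $r\in\{0,\dots,c-1\}$ so that $d+1$ is good for infinitely many $\nu$. Then $D\le d-3$ and $2N\le n=O(N)$.

When $d+1$ is good, apply Corollary 4 to the OV instance with $k=d+2$, $\kappa=\kappa(d+1)$ and $\rho=d^{O(1)}$. It makes $d^{O(1)}$ calls with error $\kappa(d+1)\,d^{-O(d)}$. The total time is $N^{2-\delta}\operatorname{polylog}N$. ∎

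**Proof of Theorem 3(1).** This is the argument of [ACSS]. Let $p$ be the approximating polynomial, of degree $q$. As a polynomial in the coordinates of $x$ and $x'$, the function $p(\|x-x'\|^2)$ has at most $\binom{2d+2q}{2q}$ monomials. This number is $n^{o(1)}$ when $d=O(\log n)$ and $q=o(\log n)$.

Each monomial gives an explicit rank-one matrix. So we can multiply by $(p(\|x_i-x_j\|^2))_{ij}-p(0)I$ in time $n^{1+o(1)}$. This matrix is entrywise within $\varepsilon$ of $A$, so the error is at most $n\varepsilon\|y\|_\infty$. For the Laplacian, use $Ly=\operatorname{diag}(A\mathbf1)y-Ay$. ∎

This completes the new proof of the dichotomy as established in [ACSS].

## 4. Two refinements

The proof above takes both the degree and the dimension to be large multiples of $\log n$, as does the proof in [ACSS]. Re-encoding the OV instance lets us make either one an arbitrarily small multiple.

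### Small degree: proof of Theorem 3(2)

The function $q(n)$ is nondecreasing and is not $o(\log n)$. So there is $\gamma>0$ with $q(n)\ge\gamma\log n$ for infinitely many powers of two $n=2N$. For these $n$, put $k=\lceil\gamma\log n\rceil$. Then $f$ is not $\varepsilon$-close to degree $k-1$.

Split the coordinates into $k$ blocks of $b=\lceil D/k\rceil=O(1)$ bits, padding with zeros. Write $u_i$ for the $i$-th block of $u$. For each block $i$ and each $z\in\{0,1\}^b$, put
$$\phi(u)_{i,z}=\mathbf 1[u_i=z],\qquad\psi(v)_{i,z}=\mathbf 1[\langle z,v_i\rangle\ne0].$$
These Boolean vectors have dimension $k2^b=O(\log n)$. Their inner product counts the blocks in which $u$ and $v$ are not orthogonal. It therefore lies in $\{0,\dots,k\}$, and it is zero exactly when $u\perp v$.

Corollary 4, with $\kappa=\varepsilon$ and $\rho=\operatorname{polylog}n$, now solves OV using $\operatorname{polylog}n$ calls with error $\varepsilon\,n^{-O(\log\log n)}$. ∎

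### Small dimension: proof of Theorem 2(2)

We use a variant of the dimension reductions of Williams [W18] and Chen [Che], with digit packing in place of Chinese remaindering.

**Lemma 5.** For every $\eta>0$ there is an integer $K$ such that, for large $D$, OV in dimension $D$ reduces to at most $2^{\eta D}$ orthogonality problems on the same number of integer vectors. These vectors have dimension at most $\eta D$ and squared norm at most $KD$. All inner products between the two lists lie in $\{0,\dots,KD\}$.

*Proof.* Fix a large integer $s$, and put $Q=s^3+1$. Split the coordinates into $g=\lceil D/s^3\rceil$ blocks, and split each block into $s$ strings of $s^2$ bits.

Read each string in block $i$ of $u$ as a base-$Q$ integer, to get $X_i\in\mathbb Z^s$. Do the same for $v$, with each string reversed, to get $Y_i\in\mathbb Z^s$. No carries occur in $\langle X_i,Y_i\rangle$, since each power of $Q$ has coefficient at most $s^3$. Its digit at $Q^{s^2-1}$ is the inner product of the two blocks.

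Let $T$ be the set of integers in $[0,Q^{2s^2})$ whose digit at $Q^{s^2-1}$ is zero. Then $u\perp v$ exactly when, for some $\tau\in T^g$, the nonnegative integer
$$\sum_{i=1}^g\big(\langle X_i,Y_i\rangle-\tau_i\big)^2=\Big\langle\bigoplus_i(X_i,1)^{\otimes2},\ \bigoplus_i(Y_i,-\tau_i)^{\otimes2}\Big\rangle$$
is zero. Make one instance for each $\tau$.

For $D\ge s^3$ there are at most $2^{4D(\log Q)/s}$ instances, each of dimension $g(s+1)^2\le8D/s$. The entries are bounded in terms of $s$ alone. Choosing $s$ large, and then $K$ large, proves the lemma. ∎

Now fix $\beta>1$, and put $d=\lceil\log_\beta(2N)\rceil$, so that $2N\le n=O(N)$. Apply Lemma 5 with $\eta$ small enough that $2^{\eta D}\le N^{\delta/4}$ and $\eta D\le d-3$ for large $\nu$. Put $k=KD+r$, choosing the constant $r\ge0$ so that $k$ is good for infinitely many $\nu$.

When $k$ is good, apply Corollary 4 to each instance, with derivative order $k+1$ and $\rho=d^{O(1)}$. Since $k=O(d)$, monotonicity and regularity show that the permitted error satisfies
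$$\kappa(k)\,d^{-O(d)}\ge\kappa(d+1)^{(d+1)^3}d^{-O(d)}\ge\kappa(d+1)^{d^4}$$
for large $d$. The total time is $N^{\delta/4}\cdot N^{2-\delta}\operatorname{polylog}N=O(N^{2-\delta/2})$. ∎

## Credit

Combining scaled and shifted kernel sums is the idea of [ACSS]. Counting separately for each $u$, and applying the Williams–Chen reductions to kernels, both appear in [AG]. Mixed differences and their integral formula are classical, and they arise in [ACM+] as eigenvalues of kernel matrices. The sphere embedding in Corollary 4 and the block encoding in Section 4 are standard.

The new ingredient is the choice of steps $h(\ell-j)$ in (1), together with the observation that its $2^k$ terms collapse to polynomially many multiplications.

## References

- **[AA]** A. Aggarwal, J. Alman. Optimal-degree polynomial approximations for exponentials and Gaussian kernel density estimation. CCC 2022. arXiv:2205.06249.
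- **[ACM+]** J. Alman, T. Chu, G. Miller, S. Narayanan, M. Sellke, Z. Song. Metric transforms and low rank matrices via representation theory of the real hyperrectangle. arXiv:2011.11503.
- **[ACSS]** J. Alman, T. Chu, A. Schild, Z. Song. Algorithms and hardness for linear algebra on geometric graphs. FOCS 2020. arXiv:2011.02466.
- **[AG]** J. Alman, Y. Guan. Finer-grained hardness of kernel density estimation. CCC 2024. arXiv:2407.02372.
- **[AW]** J. Alman, R. Williams. Probabilistic polynomials and Hamming nearest neighbors. FOCS 2015. arXiv:1507.05106.
- **[BE]** P. Borwein, T. Erdélyi. *Polynomials and Polynomial Inequalities.* Springer, 1995.
- **[BIS]** A. Backurs, P. Indyk, L. Schmidt. On the fine-grained complexity of empirical risk minimization: kernel methods and neural networks. NeurIPS 2017. arXiv:1704.02958.
- **[Che]** L. Chen. On the hardness of approximate and exact (bichromatic) maximum inner product. CCC 2018.
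- **[Chu]** N. Chukhin. Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors. arXiv:2611.06231.
- **[IPZ]** R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63 (2001).
- **[W05]** R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoret. Comput. Sci.* 348 (2005).
- **[W18]** R. Williams. On the difference between closest, furthest, and orthogonal pairs: nearly-linear vs barely-subquadratic complexity. SODA 2018.
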